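\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\newcommand{\du}{S \! \Join^b \! E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{A short proof of the Gorenstein criterion for tangent cones of numerical duplications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\du$ be the numerical duplication of a numerical semigroup $S$ along a proper ideal $E$. D'Anna, Jafari and Strazzanti proved that the tangent cone of $k[\![\du]\!]$ is Gorenstein exactly when $S$ is $M$-pure, $E$ is canonical and the tangent cone of $k[\![S]\!]$ is Cohen-Macaulay. We give a short, self-contained proof. One implication is obtained by deleting a summand from a maximal representation, and the other from a formula for the orders of the odd elements. Their criteria for the Cohen-Macaulay, complete intersection and homogeneous properties also follow in a few lines.
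\end{abstract}

\maketitle

\section*{Introduction}

The Gorenstein property of a local ring $(R,\fm)$ is often lost in passing to the tangent cone $\gr_\fm(R)$. For the ring $R=k[\![S]\!]$ of a numerical semigroup, this passage is governed by the order function of $S$. Garc\'ia \cite{G} used this function to decide when $\gr_\fm(R)$ is Cohen-Macaulay, and Bryant \cite{B}, who introduced $M$-pure semigroups, to decide when it is Gorenstein.

The numerical duplication $\du$, defined in \cite{DS}, is a source of Gorenstein semigroup rings. Its tangent cone was studied by D'Anna, Jafari and Strazzanti in \cite{DJS}. Their main theorem \cite[Theorem 3.6]{DJS} says that this cone is Gorenstein if and only if $S$ is $M$-pure, $E$ is a canonical ideal and $\gr_\fm(R)$ is Cohen-Macaulay. The result is tied to the question of when the associated graded module of a canonical module is again canonical, treated for general local rings by Ooishi \cite{Oo} and Puthenpurakal \cite{P}.

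The purpose of this note is to simplify the proof of that theorem. The argument in \cite{DJS}, the only one we know of, identifies the tangent cone with an idealization and invokes the symmetry criterion of \cite{DS}. It then transfers $M$-purity between $S$ and $\du$ in both directions, reduces the Cohen-Macaulay test to the largest Ap\'ery element, and carries out the test there. We need neither the idealization, nor the symmetry criterion, nor the reduction of the test. For necessity, we delete the odd summand from a maximal representation of the largest Ap\'ery element. For sufficiency, we compute the order of every odd element. The resulting formula \eqref{formula} yields the Cohen-Macaulay property and the one-dimensional socle together.

The four elementary lemmas that we use are known, and we credit and prove each of them. The idea of working with maximal representations comes from \cite{DJS}. Our deletion argument shortens the first half of the proof of \cite[Proposition 3.4]{DJS}, and formula \eqref{formula} extends to all odd residue classes a computation made there for one class. Its shape is the one suggested by Stanley's construction of a Gorenstein algebra from a level algebra and its canonical module; see \cite[Example 4.3]{St} and \cite[Proposition 3.2]{MSS}.

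\medskip

The note is arranged as follows. Section 1 sets up the notation and describes maximal representations in $\du$, and Section 2 deals with the Cohen-Macaulay property. In Section 3 we prove the main result, Theorem \ref{main}, and then turn to complete intersections. Section 4 concerns homogeneous semigroups. Theorem \ref{main} depends only on Lemmas \ref{parity}, \ref{CM}, \ref{socle} and \ref{canonical}. Results of \cite{DJS} are numbered as in the arXiv version.

\section{Preliminaries and orders in the duplication}

Let $k$ be a field and let $S$ be a numerical semigroup with minimal generators $m=n_1<\dots<n_\nu$. Put $M=S\setminus\{0\}$ and $R=k[\![S]\!]$, with maximal ideal $\fm$. If $F$ is $S$ or a relative ideal of $S$, its \emph{Ap\'ery set} $\Ap(F)$ consists of the least element of $F$ in each class modulo $m$. Thus $F=\Ap(F)+m\mathbb N$.

A \emph{representation} of $s\in S$ is a way of writing $s$ as a sum of elements of $M$, the empty sum being allowed. The largest possible number of summands is the \emph{order} $\ord_S(s)$, and a representation attaining it is \emph{maximal}. A \emph{subsum} is obtained by keeping some of the summands. The following facts are immediate and will be used freely.
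\begin{itemize}
\item We have $\ord_S(u+v)\ge \ord_S(u)+\ord_S(v)$, and a subsum of a maximal representation is a maximal representation of its value.
\item If $u,v\in S$ and $u+v\in\Ap(S)$, then $u,v\in\Ap(S)$.
\end{itemize}
The initial forms $X_s$ of the monomials $t^s$, $s\in S$, are a $k$-basis of $\gr_\fm(R)$, and
\begin{equation}\label{product}
X_uX_v=\begin{cases}X_{u+v}&\text{if }\ord_S(u+v)=\ord_S(u)+\ord_S(v),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Multiplication by $X_u$ never sends two basis elements to the same nonzero element, so its kernel is spanned by basis elements.

Fix an ideal $E\subseteq M$ of $S$, with minimal generators $e_1,\dots,e_r$, and an odd $b\in S$. The \emph{numerical duplication} is the semigroup
\[
T=\du=\{2s\mid s\in S\}\cup\{2e+b\mid e\in E\}.
\]
We write $D=k[\![T]\!]$, with maximal ideal $\fn$. The multiplicity of $T$ is $2m$, and its Ap\'ery set with respect to $2m$ is
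\begin{equation}\label{apery}
\Ap(T)=\{2\delta\mid \delta\in\Ap(S)\}\cup\{2\beta+b\mid\beta\in\Ap(E)\}.
\end{equation}
The notions above, and Lemmas \ref{CM} and \ref{socle} below, apply to every numerical semigroup, and in particular to $T$.

\begin{lemma}[{\cite[Lemma 3.2]{DJS}}]\label{parity}
A maximal representation in $T$ has at most one odd summand. In particular, $\ord_T(2s)=\ord_S(s)$ for all $s\in S$.
\end{lemma}

\begin{proof}
Two odd summands can be traded for three even ones, since $(2e+b)+(2e'+b)=2e+2e'+2b$ and $e,e',b\in M$. Hence a maximal representation of $2s$ has only even summands, and representations of this kind are the doubles of the representations of $s$ in $S$.
\end{proof}

\section{Cohen-Macaulay property}

We take for granted one standard fact (see \cite[Chapters 2 and 3]{BH}). Let $G$ be a one-dimensional standard graded $k$-algebra with a homogeneous parameter $x$. Then $G$ is Cohen-Macaulay if and only if $x$ is a non-zero-divisor, and $G$ is Gorenstein if and only if, in addition, the socle of $G/xG$ has dimension one over $k$.

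\begin{lemma}[\cite{G}]\label{CM}
The element $X_m$ is a parameter of $\gr_\fm(R)$. This ring is Cohen-Macaulay if and only if $\ord_S(s+m)=\ord_S(s)+1$ for all $s\in S$.
\end{lemma}

\begin{proof}
The ring has dimension one and is generated by the $X_{n_i}$. For $i\geq2$ we have $\ord_S(mn_i)\ge n_i>m$, so $X_{n_i}^m=0$. Hence $X_m$ is a parameter. It is a non-zero-divisor exactly when it kills no $X_s$, which by \eqref{product} is the stated condition.
\end{proof}

For $e\in E$, let $\ord_E(e)$ be the largest $l$ such that $e$ is the sum of one element of $E$ and $l-1$ elements of $M$. Lemma \ref{parity} gives $\ord_T(2e+b)=\ord_E(e)$. Applying Lemma \ref{CM} to the even and to the odd elements of $T$, we obtain the following.

\begin{proposition}\label{CMdup}
The ring $\gr_\fn(D)$ is Cohen-Macaulay if and only if $\gr_\fm(R)$ is Cohen-Macaulay and $\ord_E(e+m)=\ord_E(e)+1$ for all $e\in E$. \qed
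\end{proposition}

This is \cite[Theorem 2.8]{DJS}, with the conditions written in terms of orders instead of microinvariants.

\section{Gorenstein property}

For $\delta,\delta'\in\Ap(S)$, write $\delta\le_M\delta'$ if
\[
\delta'-\delta\in S\quad\text{and}\quad \ord_S(\delta')=\ord_S(\delta)+\ord_S(\delta'-\delta).
\]
By \eqref{product} this means that $X_\delta$ divides $X_{\delta'}$, so $\le_M$ is a partial order. It also means that \emph{some maximal representation of $\delta'$ has a subsum with value $\delta$}. From now on, the words ``maximal'' and ``greatest'', applied to elements of an Ap\'ery set, refer to this order. The semigroup $S$ is \emph{$M$-pure} if the maximal elements of $\Ap(S)$ all have the same order.

\begin{lemma}[{cf. \cite[Theorem 3.14]{B}}]\label{socle}
The ring $G=\gr_\fm(R)$ is Gorenstein if and only if it is Cohen-Macaulay and $\Ap(S)$ has a greatest element.
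\end{lemma}

\begin{proof}
We may assume that $G$ is Cohen-Macaulay. Then $X_mG$ is spanned by the $X_{s+m}$, so the $X_\delta$ with $\delta\in\Ap(S)$ give a basis of $G/X_mG$. By \eqref{product}, the socle of this quotient is spanned by the $X_\delta$ with $\delta$ maximal. It is therefore one-dimensional exactly when the finite poset $\Ap(S)$ has a single maximal element.
\end{proof}

Let $f$ be the largest integer outside $S$. The ideal $E$ is \emph{canonical} if it is a translate of $K(S)=\{z\in\mathbb Z\mid f-z\notin S\}$. The Ap\'ery set of $K(S)$ is well known, see e.g. \cite[Proposition 4.10]{CDG}; we need it in the following form.

\begin{lemma}\label{canonical}
The ideal $E$ is canonical if and only if there is an odd integer $w$ such that the odd elements of $\Ap(T)$ are exactly the numbers $w-2\delta$, with $\delta\in\Ap(S)$.
\end{lemma}

\begin{proof}
Every integer can be written uniquely as $z=f+m-\delta+\lambda m$, with $\delta\in\Ap(S)$ and $\lambda\in\mathbb Z$. Then $f-z=\delta-(\lambda+1)m$ lies outside $S$ if and only if $\lambda\ge0$. Thus $\Ap(K(S))=\{f+m-\delta\mid\delta\in\Ap(S)\}$. So $E$ is canonical if and only if $\Ap(E)=\{c-\delta\mid \delta\in\Ap(S)\}$ for some integer $c$. Now use \eqref{apery}, with $w=2c+b$.
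\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{DJS}}]\label{main}
The ring $\gr_\fn(D)$ is Gorenstein if and only if $S$ is $M$-pure, $E$ is a canonical ideal and $\gr_\fm(R)$ is Cohen-Macaulay.
\end{theorem}

\begin{proof}
Suppose that $\gr_\fn(D)$ is Gorenstein. Then $\gr_\fm(R)$ is Cohen-Macaulay, by Lemma \ref{CM} and the equality $\ord_T(2s)=\ord_S(s)$. Let $w$ be the greatest element of $\Ap(T)$, so that each $u\in\Ap(T)$ is a subsum of some maximal representation of $w$. Taking $u$ odd, we see from Lemma \ref{parity} that $w$ is odd. The involution $u\mapsto w-u$ of $\Ap(T)$ therefore exchanges even and odd elements, and $E$ is canonical by Lemma \ref{canonical}.

Let $\delta$ be maximal in $\Ap(S)$, and take a maximal representation of $w$ with a subsum $2\delta$. Its only odd summand lies outside this subsum. Delete that summand and halve the others. The result is a maximal representation of some $\delta'\in\Ap(S)$, with $\ord_T(w)-1$ summands and with a subsum $\delta$. Thus $\delta\le_M\delta'$, whence $\delta=\delta'$ has order $\ord_T(w)-1$. So $S$ is $M$-pure.

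\smallskip

Conversely, suppose that the three conditions hold. Let $\rho$ be the common order of the maximal elements of $\Ap(S)$, so that all elements of $\Ap(S)$ have order at most $\rho$. Take $w$ as in Lemma \ref{canonical}. The odd elements of $T$ are the numbers $v=w-2\delta+2\lambda m$, with $\delta\in\Ap(S)$ and $\lambda\geq0$. We claim that
\begin{equation}\label{formula}
\ord_T(w-2\delta+2\lambda m)=\rho+1-\ord_S(\delta)+\lambda .
\end{equation}
To prove $\ge$, choose a maximal $\delta'\ge_M\delta$ and write $v=(w-2\delta')+2(\delta'-\delta)+2\lambda m$. The three terms lie in $T$ and have orders at least $1$, $\rho-\ord_S(\delta)$ and $\lambda$.

To prove $\le$, take a maximal representation of $v$. Its odd summand has order one, so it lies in $\Ap(T)$ and equals $w-2\delta'$ for some $\delta'\in\Ap(S)$. The other summands add up to $2s$, where $s\in S$ and $\ord_S(s)=\ord_T(v)-1$. Then $\delta+s=\delta'+\lambda m$, and Lemma \ref{CM} for $S$ gives
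\[
\ord_S(\delta)+\ord_T(v)-1\le\ord_S(\delta'+\lambda m)=\ord_S(\delta')+\lambda\le\rho+\lambda .
\]
This proves \eqref{formula}.

Adding $2m$ now raises the order of every element of $T$ by exactly one: for odd elements by \eqref{formula}, and for even elements because $\gr_\fm(R)$ is Cohen-Macaulay. Hence $\gr_\fn(D)$ is Cohen-Macaulay. Moreover, \eqref{formula} with $\lambda=0$ gives
\[
\ord_T(2\delta)+\ord_T(w-2\delta)=\rho+1=\ord_T(w)\qquad\text{for all }\delta\in\Ap(S).
\]
So $w$ is the greatest element of $\Ap(T)$, and $\gr_\fn(D)$ is Gorenstein by Lemma \ref{socle}.
\end{proof}

\begin{example}
Take $S=\langle10,11,12,13\rangle$, $E=\{10,11,12\}+S$ and $b=11$, as in \cite[Example 3.9]{DJS}. Here $\ord_S(s)=\lfloor s/10\rfloor$ and
\[
\Ap(S)=\{0,11,12,13,24,25,26,37,38,39\},\qquad \Ap(E)=\{49-\delta\mid\delta\in\Ap(S)\}.
\]
The maximal elements of $\Ap(S)$ are $37$, $38$ and $39$, so the theorem applies with $\rho=3$ and $w=109$. The even elements of $\Ap(T)$ contribute $(1,3,3,3,0)$ to the $h$-vector of $\gr_\fn(D)$. By \eqref{formula} the odd ones contribute the reversed vector, and the total is $(1,6,6,6,1)$.
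\end{example}

\subsection{Complete intersections}
The next result is proved in \cite{DJS} through the theory of $\gamma$-rectangular Ap\'ery sets \cite{DMS}. It can also be read off from the quadratic relations. Note that the minimal generators of $T$, that is, its elements of order one, are the $2n_i$ and the $2e_j+b$.

\begin{proposition}[{\cite[Proposition 3.12(2)]{DJS}}]
The ring $\gr_\fn(D)$ is a complete intersection if and only if $\gr_\fm(R)$ is a complete intersection and $E$ is principal.
\end{proposition}

\begin{proof}
Write $\gr_\fn(D)=k[x_1,\dots,x_\nu,y_1,\dots,y_r]/J$, with $x_i\mapsto X_{2n_i}$ and $y_j\mapsto X_{2e_j+b}$. The ideal $J$ contains no nonzero linear form, and by Lemma \ref{parity} it contains every $y_iy_j$. If $r\ge2$, then $y_1^2$ and $y_1y_2$ belong to a minimal homogeneous generating set of $J$. They are not a regular sequence, so $J$ is not a complete intersection. If $r=1$, then $\ord_T(2s+2e_1+b)=\ord_S(s)+1$ for all $s\in S$. Hence $\gr_\fn(D)\cong\gr_\fm(R)[y]/(y^2)$, which is a complete intersection exactly when $\gr_\fm(R)$ is.
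\end{proof}

\section{Homogeneous property}

A \emph{factorization} is a representation whose summands are minimal generators. Following \cite{JZ}, $S$ is \emph{homogeneous} if, for each $\delta\in\Ap(S)$, all factorizations of $\delta$ have the same length. Following \cite{DJS}, $E$ is \emph{homogeneous} if, for each $\beta\in\Ap(E)$, the factorizations of all the numbers $\beta-e_j$ that lie in $S$ have one and the same length. The proof below is a condensed form of the one in \cite{DJS}.

\begin{theorem}[{\cite[Theorem 4.4]{DJS}}]
The semigroup $T$ is homogeneous if and only if $S$ and $E$ are homogeneous and $\Ap(S)$ does not meet $E+E+b$.
\end{theorem}

\begin{proof}
Maximal representations are factorizations. So, by Lemma \ref{parity}, $T$ is homogeneous if and only if both of the following hold for every $u\in\Ap(T)$:
\begin{enumerate}
\item the factorizations of $u$ with at most one odd summand have equal lengths;
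\item no factorization of $u$ has two or more odd summands.
\end{enumerate}
For $u=2\delta$, the factorizations in (1) correspond to those of $\delta$. For $u=2\beta+b$, they correspond to those of the $\beta-e_j$, with the extra summand $2e_j+b$. Thus (1) holds for all $u$ exactly when $S$ and $E$ are homogeneous. Since $\Ap(T)$ is closed under taking subsums, (2) fails for some $u$ exactly when $\Ap(T)$ contains a sum $(2e+b)+(2e'+b)=2(e+e'+b)$ of two odd elements of $T$. By \eqref{apery}, this means that $\Ap(S)$ meets $E+E+b$.
\end{proof}

\end{document}
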